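\documentclass[prb,aps]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Recombination in Semiconductors: Rate Laws and Lifetimes Allowed by
Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The steady-state recombination laws that can be produced by centers with
finitely many states are characterized. If the centers have at most $Q+1$
charge states, the coefficient of the linear law, as a function of the Fermi
level, is a positive superposition of thermal peaks at the temperature $T/Q$.
Up to an arbitrarily small error, this and the sign of the rate are the only
restrictions, even at high injection. Optimal bounds on the lifetimes and on the
hot-electron term are obtained.
\end{abstract}
\maketitle

The subject of this paper is the form that the steady-state recombination rate
can take when the structure of the recombination centers is unknown. The usual
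description rests on the interband rate and on the Shockley-Read-Hall (SRH)
formula.\cite{SRH} Volovichev {\it et al.}\cite{Vol} stressed that for small
deviations $\delta n$, $\delta p$ from the equilibrium concentrations $n_0$,
$p_0$ both mechanisms give
\begin{equation}
\label{linear}
R_n=R_p=R=\frac{\delta n}{\tau_n}+\frac{\delta p}{\tau_p},\qquad
\frac{n_0}{\tau_n}=\frac{p_0}{\tau_p}\equiv K_0 ,
\end{equation}
and that further terms appear in a temperature field or with hot
electrons.\cite{Vol,Log,Hot}

Real centers have several charge states,\cite{Sah} excited states,\cite{Alk} and
metastable configurations,\cite{Yang,Kav} and their rates can differ greatly from
the SRH form.\cite{Wang} The current practice is to choose a scheme of
transitions and solve its master equation, which can always be done by Hill's
diagram method.\cite{Hill,Sch} This does not tell us which laws are possible. In
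particular, Eq.~(\ref{linear}) leaves open how $\tau_{n,p}$ can depend on doping
and what they imply at finite injection. The sharpness and the range of responses
of general Markov networks have been studied,\cite{Owen,Mart,Fan,Floyd} but to our
knowledge the set of possible recombination rates has not been determined.

Below we determine it. The central result is that for any mixture of centers with
at most $Q+1$ charge states each, and with any number of configurations,
\begin{equation}
\label{peaks}
K_0(E_F)=\int\frac{dW(E)}{\cosh^2[Q(E_F-E)/2k_BT]}
+W_+e^{QE_F/k_BT}+W_-e^{-QE_F/k_BT},
\end{equation}
where $dW\ge0$ and $W_\pm\ge0$. The Fermi level $E_F$ is counted from its
intrinsic position and is varied with the centers and the temperature fixed. We
also prove the converse, in a form that covers the full nonlinear rate.

Let the semiconductor be nondegenerate, and put $x=n/n_i$, $y=p/n_i$. A center is
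a finite connected graph. Its $N$ vertices $i$ are the states, and
$q_i\in\{0,\dots,Q\}$ is the number of electrons counted from the emptiest
state. An edge $l$ is a reversible transition from $l^-$ to $l^+$; several edges
may join the same two states. On an {\it electron} edge the step $l^-\to l^+$ is
an electron capture, which raises $q$ by one. On a {\it hole} edge it is a hole
capture, which lowers $q$ by one. An {\it internal} edge preserves $q$. We put
$a_l=x$, $y$, and $1$ in these three cases.

Capture rates are proportional to the carrier concentration, and all other rates
are constant. By detailed balance at $x=y=1$, the forward and backward rates then
have the form $c_la_l/w_{l^-}$ and $c_l/w_{l^+}$. The constants $c_l$ and the
weights $w_i$ are positive and otherwise arbitrary. Writing the stationary
probabilities as $w_iu_i/Z$, we have
\begin{equation}
\label{model}
j_l=c_l(a_lu_{l^-}-u_{l^+}),\qquad Z=\sum_iw_iu_i,\qquad
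R=\frac JZ,\qquad J=\sum_{\rm hole}j_l=\sum_{\rm electron}j_l .
\end{equation}
Stationarity is Kirchhoff's law for the $j_l$ at every vertex. It fixes the
$u_i>0$ up to a common factor and does not involve the weights. Multiplying it by
$q_i$ and summing gives the last equality, that is, $R_n=R_p$. The concentration
of the centers is included in the $c_l$. A {\it material} is a finite mixture of
independent species of centers, whose rates add. We define its recombination
coefficient $K$ by
\begin{equation}
\label{K}
R=(xy-1)K(x,y).
\end{equation}

One building block will be used repeatedly. A {\it link} $(c,t)$ joins a state
$i$ to a state $i'$ with $q_{i'}=q_i+1$ by an electron edge with constant $c$ and
a hole edge with constant $ct$. If nothing else connects the two sides of the
link, its two fluxes are equal. Then
\begin{equation}
\label{link}
\frac{u_{i'}}{u_i}=\frac{x+t}{1+ty},\qquad
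\text{and the link adds }\ \frac{ct\,u_i}{1+ty}\,(xy-1)\ \text{ to }J.
\end{equation}
A single link is the SRH center. Attaching a new part to a graph at one vertex
leaves the ratios of the $u_i$ in the old part unchanged, since each part can
satisfy Kirchhoff's law separately.

We first allow any number of charge states. The answer is then exact.

\medskip
\noindent(I) {\it A function $K$ is the coefficient of some material if and only
if $K=A/B$, where $A$ and $B\not\equiv0$ are polynomials in $x,y$ with
nonnegative coefficients, and $(1+x+y)K$ is bounded for $x,y>0$. Every such $K$
is produced by a single center.}
\medskip

Both conditions are preserved by addition, so for necessity it is enough to treat
one center. Hill's formula\cite{Hill,Sch} reads
\[
R=\frac1B\sum_{C,F}\omega_C\,(\Pi_C^+-\Pi_C^-)\,\Pi_F .
\]
Here $B$ is the sum, over all rooted spanning trees, of the product of the rates
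directed to the root. The index $C$ runs over simple cycles, including those with
two edges, and $\Pi_C^\pm$ are the products of the rates in the two directions.
The index $F$ runs over forests joining the remaining states to $C$, and $\Pi_F$
is the product of their rates directed to $C$. Finally, $\omega_C$ is the net
number of electron captures on $C$, which equals the net number of hole captures.

Orient $C$ so that $\omega=\omega_C\ge0$. Since $\Pi_C^+/\Pi_C^-=(xy)^\omega$, we
obtain $K=A/B$, where $A$ is a positive combination of the monomials
$P(xy)^k$ with $P=\Pi_C^-\Pi_F$ and $0\le k<\omega$.

To prove boundedness, fix $C$ and $F$ with $\omega\ge1$. Deleting one edge of $C$
and choosing a root on $C$ gives a term of $B$. Up to constant factors, we get
the following terms.
\begin{itemize}
\item Deleting an emission from the backward cycle gives $P$.
\item Deleting a hole capture or an electron capture from the forward cycle gives
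$Px^\omega y^{\omega-1}$ or $Px^{\omega-1}y^\omega$, respectively.
\item On the forward cycle, electron captures outnumber electron emissions, so
some electron capture is not immediately preceded by an electron emission. Delete
the preceding edge and put the root at the end of this capture. This gives $Px/y$
if the deleted step is a hole emission, and $Px$ otherwise.
\end{itemize}
Since $x\le1+x^\omega y^{\omega-1}+x/y$, in either case $Px\le{\rm const}\cdot B$.
The same holds for $Py$. For $xy\le1$ this bounds $(1+x+y)P(xy)^k/B$. For
$xy\ge1$ we use $(1+x+y)(xy)^k\le2(x+y)(xy)^{\omega-1}$ and the second item.

For the converse we assign a state to each monomial, as is done in the simulation
of rational probabilities.\cite{Mor} Let ${\rm supp}$ denote the set of exponent
pairs of a polynomial. Boundedness along all curves $x=t^\lambda$, $y=t^\mu$,
$t\to\infty$, implies that the exponent of each monomial $X$ of $(1+x+y)A$ lies
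in the convex hull of ${\rm supp}\,B$. Hence $X^k$ occurs in $B^k$ for some
$k\ge1$. With $H=(X+B)^{k-1}$, the binomial expansion shows that
${\rm supp}\,XH\subset{\rm supp}\,BH$. Multiply both $A$ and $B$ by all these
$H$, and by a high power of $(1+x)(1+y)$. Afterwards
\[
{\rm supp}\,[(1+x+y)A]\subset{\rm supp}\,B,
\]
and ${\rm supp}\,B$ is connected by unit steps of the square lattice.

Take a spanning tree of these steps. Make each point $(k,k')$ a state with
$q=k-k'+{\rm const}$, each step increasing $k$ an electron edge, and each step
increasing $k'$ a hole edge. The tree carries no flux, so $u=x^ky^{k'}$. For
each term $c\,x^ky^{k'}$ of $(1+y)A$, attach to $(k,k')$ a link $(c,1)$ leading
to a new state of weight $\epsilon c$. By Eq.~(\ref{link}), $J=(xy-1)A$, and the
new states contribute $\epsilon(1+x)A$ to $Z$. As weights of the tree states take
the coefficients of $B-\epsilon(1+x)A$, which are positive for small $\epsilon$.
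Then $Z=B$ and $K=A/B$. This proves (I).

Linearization of Eq.~(\ref{K}) now gives Eq.~(\ref{linear}) for every material,
with $K_0=K(x,1/x)$ and $x=e^{E_F/k_BT}$. In Hill's formula the degrees of $A$
and $B$ in each variable are below $N$. Hence the logarithmic derivatives of $K$
with respect to $n$ and $p$ are less than $N$ in modulus (cf.\
Ref.~\onlinecite{Owen}), and Eq.~(\ref{linear}) is guaranteed for
$|\delta n|/n_0,\,|\delta p|/p_0\ll1/N$.

Real centers have few charge states, although they may have many configurations.
The following statement describes that situation. Fix $Q\ge1$ and $\Lambda>1$,
and let $\Omega$ be the square $1/\Lambda\le x,y\le\Lambda$.

\medskip
\noindent(II) {\it For every material whose centers have at most $Q+1$ charge
states there is a finite nonnegative measure $\nu$ on $[0,1]$ such that, for all
$x>0$,}
\begin{equation}
\label{rep}
K(x,1/x)=\int_0^1\frac{z\,d\nu(\rho)}{[(1-\rho)z+\rho]^2},\qquad z=x^Q .
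\end{equation}
{\it A continuous function $f$ on $\Omega$ is a uniform limit of coefficients of
such materials if and only if $f\ge0$ and $f(x,1/x)$ has the form (\ref{rep}) for
$1/\Lambda\le x\le\Lambda$.}
\medskip

Equation (\ref{rep}) is Eq.~(\ref{peaks}) with $\rho/(1-\rho)=e^{QE/k_BT}$. The
end points $\rho=1$ and $\rho=0$ give the two exponentials.

To derive it we use the resistor picture of linear
recombination\cite{SRH,Sch} and the analytic method of the theory of
composites.\cite{Berg} For one center put $y=(1+\epsilon)/x$ and
$u_i=x^{q_i}(1+\epsilon\phi_i)$. To first order, $j_l=\epsilon g_lD_l$, where
\begin{equation}
\label{gD}
g_l=c_l\,x^{q_{l^+}},\qquad D_l=\phi_{l^-}-\phi_{l^+}+h_l ,
\end{equation}
and $h_l$ equals 1 on hole edges and 0 on the others. Therefore
\begin{equation}
\label{GZ}
K(x,1/x)=\frac{G(x)}{Z_0(x)},\qquad G=\sum_lh_lg_lD_l,\qquad
Z_0=\sum_iw_ix^{q_i}.
\end{equation}
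Kirchhoff's law says that $\sum_lg_lD_l(\psi_{l^-}-\psi_{l^+})=0$ for any numbers
$\psi_i$. Choosing $\psi=\bar\phi$, we find $G=\sum_lg_l|D_l|^2$, also for
complex $x$.

Let $0\le\arg x<\pi/Q$. All the $g_l$ then lie in the sector between the
arguments $0$ and $Q\arg x$, whose opening is less than $\pi$. For $h=0$ the
identity just obtained forces $\phi$ to be constant. Thus the linear system for
$\phi$ is nondegenerate, the rational function $G$ has no pole there, and $G$
lies in the same sector. The polynomial $Z_0$ lies in this sector too and does
not vanish, so $x^Q/Z_0$ lies in it as well.

As functions of $z=x^Q$, both $G$ and $z/Z_0$ are therefore holomorphic off
$(-\infty,0]$, are nonnegative for $z>0$, and have nonnegative imaginary part for
${\rm Im}\,z>0$. Every function with these three properties is a complete
Bernstein function, that is, it equals
\[
\int_0^1\frac{z\,d\mu(\rho)}{(1-\rho)z+\rho}
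\]
for a finite nonnegative measure $\mu$ (Ref.~\onlinecite{SSV}, Theorem 6.2, with
the integration variable written as $\rho/(1-\rho)$). Multiply the
representations of $G$ and $z/Z_0$, divide by $z$, and use
\[
\frac1{[(1-\rho_1)z+\rho_1][(1-\rho_2)z+\rho_2]}
=\int_0^1\frac{d\lambda}{[(1-\rho)z+\rho]^2},\qquad
\rho=\lambda\rho_1+(1-\lambda)\rho_2 .
\]
This gives Eq.~(\ref{rep}) for one center, and by addition for a material. The
total mass of $\nu$ is $K(1,1)$, and the kernel is continuous in $\rho$. Weak
compactness of bounded sets of measures on $[0,1]$ then shows that
Eq.~(\ref{rep}) survives passage to a uniform limit. So does the inequality
$K\ge0$.

We prove sufficiency first on the equilibrium line $xy=1$. Consider a ring of
$2Q$ states, traversed by $Q$ electron captures followed by $Q$ hole captures.
The flux $g_lD_l$ is the same on all edges and $\sum_lD_l=Q$, so
$G=Q^2/\sum_lg_l^{-1}$. For $0<\rho<1$ choose $c=1/\rho$ for the last electron
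capture, $c=1/(1-\rho)$ for the last hole capture, and $c=1/\eta$ for the other
edges. Choose $w=\rho$ for $q=0$, $w=1-\rho$ for $q=Q$, and $w=\eta$ otherwise.
As $\eta\to0$,
\[
G\to\frac{Q^2z}{(1-\rho)z+\rho},\qquad Z_0\to(1-\rho)z+\rho ,
\]
uniformly for $1/\Lambda\le x\le\Lambda$. Thus the ring reproduces the kernel of
Eq.~(\ref{rep}) up to a constant factor. Replacing $\nu$ by finitely many atoms
in $(0,1)$, we obtain for any $\delta>0$ a mixture of $S\ge1$ rings whose
coefficient $K^*=\sum_sK_s$ differs from $f$ by less than $\delta$ on the line.

It remains to correct $K^*$ off the line. Put
\[
\varphi_1=\max(f-2\delta-K^*,\,0),\qquad
\varphi_2=\max\Bigl(\frac{K^*}{f+2\delta}-1,\,0\Bigr).
\]
These functions are continuous and vanish near $xy=1$, and
$(K^*+\varphi_1)/(1+\varphi_2)$ is within $2\delta$ of $f$ on all of $\Omega$.
In each ring set $u=1$ in the state with $q=0$. It suffices to modify ring $s$ so
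as to add, with arbitrary accuracy, $Z_s\varphi_1/S$ to $J_s/(xy-1)$ and
$Z_s\varphi_2$ to $Z_s$.

Attach to that state a chain of links along which $q$ alternates between 0 and 1,
ending at $q=0$. Let $t_k$ and $t'_k$ be the parameters of the ascending and
descending links. By Eq.~(\ref{link}), the value of $u$ at the end of the chain is
\begin{equation}
\label{U}
U=\frac{r(x)}{r(v)},\qquad v=\frac1y,\qquad r(x)=\prod_k\frac{x+t_k}{x+t'_k}.
\end{equation}
It does not depend on the constants $c$ or the weights of the chain. We take
these so small that the chain contributes as little as we wish to $J/(xy-1)$ and
to $Z$, uniformly on $\Omega$. If the last state is then given a weight $w$, the
term $wU$ is added to $Z$. If instead one more link $(c,1)$ is attached, leading
to a state of small weight, the term $cU/(1+y)$ is added to $J/(xy-1)$. Any
number of such chains can be attached. Hence we need only show that every
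continuous $\varphi(x,v)\ge0$ vanishing near $x=v$ is a uniform limit of positive
combinations of the functions $U$.

The functions $r$ are closed under multiplication, and
$[(x+t+\lambda/k)/(x+t)]^k\to e^{\lambda/(x+t)}$ as $k\to\infty$, for any real
$\lambda$. The closed linear span of the functions $1/(x+t)$, $t>0$, on
$[1/\Lambda,\Lambda]$ contains their derivatives in $t$, hence all powers
$(x+1)^{-k}$, $k\ge1$. By the Weierstrass theorem it contains all continuous
functions. So, in the limit, $r$ may be any positive continuous function.

Let $\chi,\chi'\ge0$ be continuous with disjoint supports, and take
$r=(\chi+\eta)/(\chi'+\eta)$. Then
\[
\eta^2U=\frac{\eta[\chi(x)+\eta]}{\chi'(x)+\eta}\cdot
\frac{\eta[\chi'(v)+\eta]}{\chi(v)+\eta}\ \longrightarrow\ \chi(x)\chi'(v)
\qquad(\eta\to0),
\]
because the two factors differ from $\chi(x)$ and $\chi'(v)$ by at most $\eta$.
The bilinear interpolant of $\varphi$ on a fine grid is a positive combination of
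products of hat functions. Since $\varphi$ vanishes near $x=v$, only pairs with
disjoint supports occur in it. This completes the proof of (II).

Let us turn to the consequences for the lifetime. When $\delta n=\delta p$, the
common lifetime $\tau$ of Ref.~\onlinecite{Vol} determines
$K_0=n_i^2/[(n_0+p_0)\tau]$. Suppose that $K_0>0$ and its slope
$\sigma=k_BT\,\partial\ln K_0/\partial E_F$ are known at one Fermi level $E_F^*$.
Then $|\sigma|\le Q$, and at any other Fermi level
\begin{equation}
\label{bounds}
\Bigl(\cosh s-\frac\sigma Q\sinh s\Bigr)^{-2}\le\frac{K_0(E_F)}{K_0(E_F^*)}
\le\cosh2s+\frac\sigma Q\sinh2s,\qquad s=\frac{Q(E_F-E_F^*)}{2k_BT}.
\end{equation}
Indeed, by Eq.~(\ref{rep}) the ratio is an average of
$(\cosh s-\xi\sinh s)^{-2}$ over a probability distribution on $-1\le\xi\le1$.
Differentiation at $s=0$ shows that the mean of $\xi$ is $\sigma/Q$. The function
is convex in $\xi$, so its average lies between its value at the mean and the
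chord through $\xi=\pm1$. A single peak attains the lower bound, and the two
exponentials attain the upper one. By (II), neither bound can be improved.

In particular, no maximum of $K_0(E_F)$ can have a full width at half height
below $4\ln(1+\sqrt2)\,k_BT/Q\approx3.53\,k_BT/Q$. For $Q=1$ this is the familiar
width of a single-level peak, known also from Coulomb blockade.\cite{Been}
Expanding the lower bound to second order, and denoting derivatives with respect
to $E_F/k_BT$ by primes, we obtain
\begin{equation}
\label{test}
Q^2\ge[(\ln K_0)']^2-2(\ln K_0)'' .
\end{equation}
Small-signal lifetimes thus give a lower bound on the number of charge states,
without any model of the centers.

For $Q=1$ the ring is the SRH center. Hence, in the linear regime, centers with
two charge states cannot be told from a mixture of SRH centers, however many
configurations they have. For $Q\ge2$ the corresponding statement about
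Sah-Shockley centers\cite{Sah} is false. Such a center is a chain of $Q$ links,
so by Eq.~(\ref{link}) its $K_0$ is a positive combination of terms
$x^{k+1}/[(x+t)Z_0]$. Here $(\ln Z_0)''$ is the variance of $q$, which is at most
$Q^2/4$, while $[\ln(x+t)]''\le1/4$. A lower bound on the second logarithmic
derivative is preserved by addition. Thus any mixture of these centers obeys
$(\ln K_0)''\ge-(Q^2+1)/4$, whereas the ring approaches $-Q^2/2$.

Away from equilibrium the situation is the opposite. By (II), two charge states
already suffice to approximate any nonnegative continuous $K$ on a compact set
that avoids $np=n_i^2$, whatever the allowed $K_0(E_F)$. Consequently
Eq.~(\ref{linear}) has no range of validity independent of $N$, and the
small-signal lifetimes alone place no bound on the rate at finite injection. The
constructions use many states and widely separated constants. They establish what
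follows from detailed balance, and we do not claim that such centers occur in a
particular crystal.

Interband and band Auger recombination add terms proportional to $1$, $x$, and
$y$ to $K$. On the equilibrium line these are ratios $G/Z_0$ with $G$ and $Z_0$
equal to $1$ or $x$. They therefore have the form (\ref{rep}), and (II) is
unchanged when they are included.

Surface recombination is treated in the same way, provided that the surface
centers exchange carriers only with the two bands of one semiconductor. The
coefficients in the surface rate $s_n\delta n+s_p\delta p$ then satisfy
$s_nn_0=s_pp_0$, and this common value obeys Eqs.~(\ref{peaks}), (\ref{bounds}),
and (\ref{test}), with all quantities taken at the surface.

Finally, let the lattice temperature $T$ and the electron temperature $T_e$
deviate slightly from $T_0$, with the holes at temperature $T$. As in
Refs.~\onlinecite{Log,Hot}, only the electron capture coefficients depend on
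$T_e$, and detailed balance holds for $T_e=T$. Let $b_l$ be the logarithmic
derivative of the capture coefficient of electron edge $l$ with respect to $T_e$.

\medskip
\noindent(III) {\it For any center with $K_0>0$, to first order,}
\begin{equation}
\label{hot}
R=K_0\left[\frac{\delta n}{n_0}+\frac{\delta p}{p_0}
-2\frac{d\ln n_i}{dT}(T-T_0)+b\,\frac{T_e-T}{T_0}\right].
\end{equation}
{\it If the center has $N$ states and $b_-\le b_l\le b_+$, then}
\begin{equation}
\label{bbound}
b_--m(b_+-b_-)\le b\le b_++m(b_+-b_-),\qquad m=\lfloor N/2\rfloor-1 ,
\end{equation}
{\it and both ends are attained for every $N\ge2$.}
\medskip

To see this, define $x$ and $y$ with $n_i(T)$, so that on electron edges
$a_l=x[1+b_l(T_e-T)/T_0]$. The changes of $c_l$ and $w_i$ with $T$ multiply
fluxes that vanish in equilibrium, and they drop out. Thus
$j_l=g_l(\psi_{l^-}-\psi_{l^+}+\zeta_l)$, where $\psi_i$ and $\zeta_l$ are the
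relative changes of $u_i$ and $a_l$. Kirchhoff's law, applied first to $j_l$ and
then to $g_lD_l$, gives
\[
J=\sum_lh_lj_l=\sum_lD_lj_l=G\sum_l\theta_l\zeta_l,\qquad
\theta_l=\frac{g_lD_l}{G}.
\]
The $\theta_l$ obey Kirchhoff's law and sum to 1 over the hole edges, hence also
over the electron edges. This yields Eq.~(\ref{hot}) with
$b=\sum_{\rm electron}\theta_lb_l$.

Decompose the flow $\theta$ into simple cycles $C$ with positive amplitudes
$\lambda_C$, each cycle following the direction of the flow on all its edges. The
sum of the $D_l$ along $C$, signed by the direction of passage, equals
$\omega_C$. Each term of this sum is positive, so $\omega_C\ge1$. Since
$\sum_C\lambda_C\omega_C=1$, we have $\sum_C\lambda_C\le1$. A cycle with $m_C$
electron emissions contains $m_C+\omega_C$ electron captures and at least
$\omega_C$ hole edges. Hence $2m_C+2\le N$, that is, $m_C\le m$. The negative
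$\theta_l$ on electron edges therefore have total modulus
$\sum_C\lambda_Cm_C\le m$, which proves Eq.~(\ref{bbound}).

For equality take a ring of $2m+2$ states with $q=0,1,0,1,\dots$. Let its $m+1$
upward steps be electron captures, and let its downward steps be $m$ electron
emissions and one hole capture. Then $\theta_l=1$ on the captures and
$\theta_l=-1$ on the emissions. Assigning $b_\pm$ to the former and $b_\mp$ to
the latter gives the two ends of Eq.~(\ref{bbound}). For odd $N$, attach one more
state by an internal edge. This proves (III).

For a mixture, $b$ is the mean of the values for the species, weighted by their
$K_0$. The lattice term of Eq.~(\ref{hot}) is the same for all mechanisms. For
interband recombination it agrees with Ref.~\onlinecite{Log} (the value given in
Ref.~\onlinecite{Vol} differs in sign and by a factor). The hot-electron term is
not universal. For $N\le3$ the number $b$ lies between $b_-$ and $b_+$, as it
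does for an SRH center. With four states, $b_+=-1/2$ and $b_-=-3/2$ can give
$b=+1/2$. Heating then lowers every electron capture coefficient and nevertheless
raises the recombination rate. Four is the least number of states for which this
can happen.

In practical terms, Eq.~(\ref{linear}) can be used near equilibrium for centers
of any complexity, and its dependence on doping must have the form (\ref{peaks}).
Lifetime data that violate Eq.~(\ref{test}) cannot be explained by adding
configurations or species with the same number of charge states. They require
more charge states or a process outside the present model, such as carrier
degeneracy, Auger capture, or transfer between centers. Extrapolation to high
injection, as in solar cells and light-emitting diodes, requires information
about the structure of the centers that the linear law does not contain.

\end{document}
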